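# A short proof of the tight bounds for online car-sharing between two locations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liang, Lai, Chen and Iwama proved that the optimal deterministic competitive ratio for car-sharing with $k$ cars and two locations is $2k/(k+\lfloor k/3\rfloor)$. We give a short proof. A schedule is a weighting of the vertices of a ladder graph. We split the ladder into groups of at most three vertices and check the ratio on each group in one line. The same lemma gives all the other upper bounds of their paper, for simultaneous decisions, randomized algorithms and bounded demand.

## 1. Introduction

There are $k\ge2$ cars and two locations, $0$ and $1$, at travel time $1$ from each other. All cars are at location $0$ at time $0$. A request of *stage* $t\in\{1,2,\dots\}$ asks for a ride from one location to the other starting at time $t$, and is booked at time $t-1$. A car serves one request at a time, and empty moves are free. The goal is to accept and serve as many requests as possible from a finite input.

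- In **model F** ($k$S2L-F), the requests of a stage arrive one by one, and each must be accepted or rejected immediately.
- In **model S** ($k$S2L-S), the algorithm sees all requests of a stage before deciding on them.

An algorithm is $1/\delta$-*competitive* if, on every fixed input, its expected number of accepted requests is at least $\delta$ times the offline optimum.

**Previous results.** For deterministic algorithms in model F, Luo, Erlebach and Xu proved that the optimal ratio is $2$ when $k=2$ [2] and $3/2$ when $3$ divides $k$ [3]. Liang, Lai, Chen and Iwama [1] settled every $k$, as well as several variants.

**Theorem 1 (main theorem of [1]).** *The optimal deterministic competitive ratio in model F is $\dfrac{2k}{k+\lfloor k/3\rfloor}$.*

**Theorem 2 (the other results of [1]).**

*(a) The optimal randomized ratio in model F is $3/2$.*

*(b) The optimal deterministic ratio in model S is $\dfrac{2k}{k+\lfloor k/2\rfloor}$.*

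*(c) The optimal randomized ratio in model S is $4/3$. If each stage has at most $Rk$ requests, where $1\le R\le2$ and $Rk$ is an integer, it is $(2+R)/3$, and the algorithm need not know $R$.*

The only proof of Theorem 1 for all $k$ that I know of is the one by these authors. It is a simultaneous induction on three inequalities among six cumulative quantities. The inductive step distinguishes four outcomes for each direction of travel and then treats their combinations. Versions of this induction are carried out for model S, for model F and for bounded demand.

**What is new.** The contribution is the proof of the upper bounds. One local charging argument (Lemma 3) replaces all of these inductions and needs no cumulative quantities or invariants. Randomization is separated from the competitive analysis by a lossless rounding step (Lemma 4). Theorem 1 is proved in Sections 2–4 and Theorem 2 in Section 5. No outside result is used.

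The deterministic algorithms, the adaptive quotas and the hard inputs are those of [1], which builds on [3]. Sharing profit between neighbouring cells is a familiar device in online call control; see [4]. The rounding is the standard threshold rounding for bipartite graphs, used online for example in [5].

## 2. Schedules on a ladder

A *cell* is a pair $v=(t,d)$ of a stage $t\ge0$ and a pick-up location $d\in\{0,1\}$. Stage $0$ has no requests. The cell $v$ is *adjacent* to

- its *mate* $\bar v=(t,1-d)$,
- its *successor* $v^+=(t+1,d)$, and
- its *predecessor* $v^-=(t-1,d)$, if $t\ge1$.

The cells thus form a ladder:

```
(0,0) --- (1,0) --- (2,0) --- ...
  |         |         |
(0,1) --- (1,1) --- (2,1) --- ...
```

Let $r_v$ be the number of requests in cell $v$, truncated at $k$. It is possible to serve $x_v$ requests in each cell $v$ exactly when the integers $x_v$ satisfy

$$0\le x_v\le r_v\ \text{ for all } v,\qquad x_u+x_v\le k\ \text{ for all adjacent } u,v. \tag{1}$$

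These conditions are necessary because all the rides in two adjacent cells need different cars.

They are also sufficient, even online. At time $t-1$ the decisions for stage $t$ are known, and the cars not serving stage $t-1$ can be sent to either location. So the number of cars at location $0$ at time $t$ can be made any integer in $[x_{(t-1,1)},\,k-x_{(t-1,0)}]$. Stage $t$ can be served if this number lies in $[x_{(t,0)},\,k-x_{(t,1)}]$. By (1), both left endpoints are at most both right endpoints, so the two intervals share an integer.

From now on, a *schedule* is any real vector $x$ satisfying (1), and its value is $|x|=\sum_v x_v$. Adjacent cells $u,v$ are *tight* if $x_u+x_v=k$. Fractional schedules are needed only for the randomized results.

## 3. The charging lemma

**Lemma 3.** *Let $0<\delta\le1$. Let $x$ be a schedule in which every cell $v$ with $x_v<\delta r_v$ satisfies at least one of the following:*

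- **(P)** *$v$ is tight with its predecessor;*
- **(M)** *$v$ is tight with its mate, and $k+x_v\ge\delta(k+r_v)$.*

*Then $|x|\ge\delta|y|$ for every schedule $y$.*

*Proof.* Call $v$ *poor* if $x_v<\delta y_v$. Since $y_v\le r_v$, a poor cell satisfies (P) or (M). Attach it to its predecessor if (P) holds, and to its mate otherwise. If $v$ is attached to $u$, then

$$x_u+x_v=k\ge y_u+y_v. \tag{2}$$

As $x_v<y_v$, this gives $x_u>y_u$, so $u$ is not poor.

The cells therefore split into groups, each consisting of a non-poor cell $u$ and the cells attached to it. Only $u^+$ and $\bar u$ can be attached to $u$. It suffices to show that on each group the sum of $x$ is at least $\delta$ times the sum of $y$.

For a group of one cell, this holds because $u$ is not poor. For two cells, it follows from (2). For three cells, (2) for $u^+$ and (M) for $\bar u$ give

$$x_u+x_{u^+}+x_{\bar u}\;=\;k+x_{\bar u}\;\ge\;\delta(k+r_{\bar u})\;\ge\;\delta\,(y_u+y_{u^+}+y_{\bar u}).\qquad\blacksquare$$

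## 4. Proof of Theorem 1

Let $c=\lceil 2k/3\rceil$, so that $2k-c=k+\lfloor k/3\rfloor$.

> **Algorithm.** Accept a request in cell $v$ if doing so preserves (1) and keeps $x_v\le c$.

**Upper bound.** We apply Lemma 3 to the final schedule $x$, with $\delta=(2k-c)/(2k)\le2/3$.

Suppose $x_v<\delta r_v$. Then $x_v<r_v$ and $x_v<2k/3\le c$, so some request in $v$ was refused because $v$ was tight with a neighbour. The successor was still empty at that time, so this neighbour was the predecessor or the mate. Tight pairs stay tight. In the first case, (P) holds. In the second case, (M) holds, because

$$k+x_v\;=\;2k-x_{\bar v}\;\ge\;2k-c\;=\;2\delta k\;\ge\;\delta(k+r_v).$$

**Lower bound.** Now consider any $\delta>0$ and any $1/\delta$-competitive algorithm, possibly randomized, in either model. Whatever the requests of stage 1 are, each of its two cells $v$ must satisfy the inequality of (M) in expectation:

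$$k+\mathbb E\,x_v\ \ge\ \delta(k+r_v). \tag{3}$$

Indeed, end the input with $k$ requests in the successor of $\bar v$. The algorithm earns at most $k$ in $\bar v$ and its successor together, and hence at most $k+x_v$ in all. The optimum can serve these last $k$ requests together with $r_v$ requests in $v$.

In model F, begin with $k$ requests in $u=(1,0)$, and let $a=\mathbb E\,x_u$. The input may stop here, so $a\ge\delta k$. It may instead continue with $k$ requests in $\bar u$. Then $\mathbb E\,x_{\bar u}\le k-a$, and (3) gives $2k-a\ge2\delta k$. Hence

$$2\delta k\ \le\ \min\{2a,\ 2k-a\}. \tag{4}$$

For a deterministic algorithm, $a$ is an integer. If $a\ge c$, then $2k-a\le2k-c$. If $a\le c-1$, then $2a\le2c-2\le2k-c$, since $3c\le2k+2$. In both cases $\delta\le(2k-c)/(2k)$. $\blacksquare$

## 5. Proof of Theorem 2

A *fractional algorithm* is a deterministic online algorithm that maintains a real schedule. In model F, it answers a request in $v$ by raising $x_v$ by an amount in $[0,1]$. In model S, it fixes both values of a stage on seeing that stage's requests.

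**Lemma 4.** *In either model, every fractional algorithm yields a randomized algorithm whose expected value equals the fractional value on every input.*

*Proof.* Draw one uniform $\theta\in[0,1)$ at the start. Run the fractional algorithm, and for $v=(t,d)$ maintain

$$X_v=\begin{cases}\lfloor x_v+\theta\rfloor&\text{if } t+d \text{ is even},\\ \lceil x_v-\theta\rceil&\text{if } t+d\text{ is odd}.\end{cases}$$

In both cases $x_v$ is rounded up with probability equal to its fractional part, and down otherwise. So $\mathbb E X_v=x_v$ and $0\le X_v\le r_v$. Adjacent cells $u,v$ have opposite parities, so $X_u+X_v<x_u+x_v+1\le k+1$. Thus $X$ is an integral schedule.

In model S, accept $X_v$ requests in cell $v$. In model F, raising $x_v$ by at most $1$ raises $X_v$ by $0$ or $1$. Accept the current request exactly when $X_v$ rises. $\blacksquare$

### Part (a)

Take $c=2k/3$, and accept the largest fraction of each request that preserves (1) and keeps $x_v\le c$. The upper-bound argument of Section 4 applies unchanged, with "refused" meaning "not accepted in full". It gives $\delta=(2k-c)/(2k)=2/3$, and Lemma 4 turns this into a randomized algorithm.

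Conversely, the right side of (4) is at most $4k/3$ for every real $a$. So every randomized algorithm has $\delta\le2/3$. $\blacksquare$

### Parts (b) and (c)

> **Algorithm.** In each stage, choose quotas $q_v,q_{\bar v}\ge0$ with sum $k$. First set $x_v=\min\{q_v,\ r_v,\ k-x_{v^-}\}$ in each of the two cells; this preserves (1). Then raise the two values, one after the other, as far as (1) allows.

**Upper bounds.** Suppose that in the end $x_v<r_v$ and (P) fails. Then $x_v<\min\{r_v,\,k-x_{v^-}\}$. So the first step set $x_v$ to $q_v$, and the second step stopped because $v$ was tight with its mate. In particular $x_v\ge q_v$. Lemma 3 therefore applies to every $\delta\le1$ such that

$$k+q_v\ \ge\ \delta(k+r_v)\quad\text{for all cells $v$ of stages } t\ge1. \tag{5}$$

For (b), use the quotas $\lceil k/2\rceil$ and $\lfloor k/2\rfloor$. The schedule is integral, and (5) holds with $\delta=(k+\lfloor k/2\rfloor)/(2k)$.

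For (c), define the quotas by

$$k+q_v=\frac{3k}{2k+r_v+r_{\bar v}}\,(k+r_v).$$

They do not depend on $R$, they sum to $k$, and they are nonnegative because $3(k+r_v)\ge2k+r_v+r_{\bar v}$. If $r_v+r_{\bar v}\le Rk$ in every stage, then (5) holds with $\delta=3/(2+R)$. Lemma 4 gives the randomized algorithm. Since $r_v\le k$ by definition, the case $R=2$ covers all inputs and gives the ratio $4/3$.

**Lower bounds.** For (b), put $k$ requests in each cell of stage 1. A deterministic algorithm has $x_v\le\lfloor k/2\rfloor$ in one of the two cells, and (3) gives $2\delta k\le k+\lfloor k/2\rfloor$.

For (c), put $Rk$ requests in stage 1, at most $k$ in each cell. Adding (3) over the two cells and using $x_v+x_{\bar v}\le k$ gives

$$3k\ \ge\ \delta\,(2k+Rk),$$

that is, $1/\delta\ge(2+R)/3$. The inputs used to derive (3) have only $k\le Rk$ requests in stage 2, so they are admissible. Taking $R=2$ gives the lower bound $4/3$ for unrestricted inputs. $\blacksquare$
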